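\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Coad}{\mathrm{Coad}}
\newcommand{\YD}{{}_H^H\mathcal{YD}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\lh}{\leftharpoonup}
\newcommand{\btl}{\blacktriangleleft}

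\begin{document}

\title[Coideal factorizations with projections]{Coideal factorizations with projections and braided relative Rota-Baxter operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Li has shown that double cross products $K\bowtie H$ with a projection onto $H$ are equivalent to relative Rota-Baxter operators $\pi:L\to H$, where $\pi$ is a coalgebra map and $L$ is a Yetter-Drinfeld Hopf algebra whose coaction is the coadjoint coaction of $\pi$. We remove both restrictions. For an arbitrary Yetter-Drinfeld Hopf algebra $L$, we prove that Rota-Baxter operators subject to a cocycle condition correspond bijectively to the left coideal subalgebras complementing $H$ in $L\#H$. Li's equivalence is the case in which the complement is a Hopf subalgebra. We then show that each of these operators yields a solution of the braid equation. In particular, so does every double cross product with a projection, with no further hypothesis, and we characterize the solutions arising from double cross products. Finally, we classify the operators on pre-Nichols algebras over cosemisimple Hopf algebras, where only the trivial one is a coalgebra map.
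\end{abstract}

\keywords{double cross product, coideal subalgebra, relative Rota-Baxter operator, braid equation, Nichols algebra.
2020 Mathematics Subject Classification. 16T05, 16T25, 17B38, 18M15}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

A Hopf algebra that factorizes into two Hopf subalgebras $K$ and $H$ is a double cross product $K\bowtie H$, and is governed by a matched pair~\cite{Ma}. When $K=H$ and the multiplication $H\bowtie H\to H$ is a homomorphism, one obtains the matched pairs of actions of Ferri and Sciandra~\cite{FS}; see \cite{Li1} and also \cite{Le}. These give solutions of the braid equation~\cite{GGV}, which extend those of Lu, Yan and Zhu for groups~\cite{LYZ} and those of Angiono, Galindo and Vendramin for cocommutative Hopf braces~\cite{AGV}.

Rota-Baxter operators offer a second description of factorizations. They were defined for groups in \cite{GLS,JSZ} and for cocommutative Hopf algebras in \cite{Go,LST}. Versions without cocommutativity are due to Bardakov and Nikonov~\cite{BN} and to Sciandra~\cite{Sc}. In all of these Hopf algebraic definitions the operator is a coalgebra map.

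The closest predecessor of this paper is the work of Li~\cite{Li2}. Its main theorem says that double cross products $K\bowtie H$ with a projection onto $H$ are equivalent to coalgebra maps $\pi:L\to H$ satisfying the Rota-Baxter identity, where $L$ is a Hopf algebra in the Yetter-Drinfeld category $\YD$ whose coaction is the coadjoint coaction determined by $\pi$. Li also obtains a matched pair of actions on $K$, and hence a solution of the braid equation, provided that an induced map $\lh_\pi$ is a coalgebra map. This holds if $K$ is cocommutative or $\pi$ is injective.

These hypotheses exclude basic examples. No Nichols algebra with a nontrivial coaction over a group algebra carries an operator in Li's sense, and the hypothesis on $\lh_\pi$ already fails for $H=\bk$ and $K$ Sweedler's Hopf algebra. Our aim is to dispense with them.

We first let $L$ be any Hopf algebra in $\YD$. We replace the two requirements, that $\pi$ be a coalgebra map and that the coaction be coadjoint, by the single cocycle condition
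$$\Delta(\pi(a))=(a^1)_{-1}\pi(a^2)\ot\pi((a^1)_0),$$
where $a^1\ot a^2$ is the coproduct of $L$. We call the resulting maps braided relative Rota-Baxter operators. Our main theorem states that they are equivalent to factorizations $A=KH$ of Hopf algebras with a projection onto $H$, in which $K$ is only required to be a left coideal subalgebra. The factor $K$ is a Hopf subalgebra exactly for Li's operators.

We next attach a solution of the braid equation to every braided relative Rota-Baxter operator. It is invertible whenever the antipode of $A$ is. For a double cross product with a projection it is given by the usual formula for matched pairs of actions, which is therefore a solution whether or not $\lh_\pi$ is a coalgebra map. There is also a converse: an operator of this form which is compatible with the multiplication of $K$ always comes from a double cross product with a projection. The solutions of \cite{LYZ,AGV,GGV} and the adjoint solutions of Woronowicz~\cite{Wo} and Majid~\cite{Ma2} thus become cases of one construction.

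Lastly, we determine all braided relative Rota-Baxter operators on pre-Nichols algebras over a cosemisimple Hopf algebra. For the Fomin-Kirillov algebra $\mathcal E_n$ they form a family with $n-1$ parameters, none of whose members is covered by \cite{Li2}.

Section~\ref{sec:basic} collects the known results that we use. Section~\ref{sec:fact} describes coideal complements as graphs (Proposition~\ref{prop:graph}). Section~\ref{sec:rrb} contains the main equivalence (Theorem~\ref{thm:main}) and locates Li's theorem inside it (Theorem~\ref{thm:hopf}). In Section~\ref{sec:braid} we construct the solutions of the braid equation (Theorem~\ref{thm:braid}) and characterize those of double cross products (Theorem~\ref{thm:converse}). Section~\ref{sec:nichols} gives the classification (Theorem~\ref{thm:nichols} and Corollary~\ref{coro:FK}).

\vspace{2mm}
\noindent{\bf Convention.}
We work over an arbitrary field $\bk$. Antipodes are not assumed to be bijective unless we say so. Coproducts of ordinary Hopf algebras are written $x_1\ot x_2$, those of braided Hopf algebras $a^1\ot a^2$, and left coactions $\rho(a)=a_{-1}\ot a_0$. The symbol $*$ denotes convolution, and $H^+=\ker\vep_H$. If $F$ is a map defined on a tensor square, then $F_i$ means $F$ applied to the factors $i$ and $i+1$ of a higher tensor power. Our general reference is \cite{Mon}.

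\section{Basic notions}\label{sec:basic}

\begin{defn}[{\cite[\S 7.2]{Ma}}]
Two Hopf algebras $H$ and $K$ form a {\bf matched pair} if $K$ is a left $H$-module coalgebra under $\rh$, $H$ is a right $K$-module coalgebra under $\lh$, and for $x,y\in H$, $a,b\in K$,
\begin{align}
x\rh ab&=(x_1\rh a_1)((x_2\lh a_2)\rh b),\qquad x\rh1=\vep(x)1,\label{eq:MP1}\\
xy\lh a&=(x\lh(y_1\rh a_1))(y_2\lh a_2),\qquad 1\lh a=\vep(a)1,\label{eq:MP2}\\
(x_1\rh a_1)&\ot(x_2\lh a_2)=(x_2\rh a_2)\ot(x_1\lh a_1).\label{eq:MP3}
\end{align}
The {\bf double cross product} $K\bowtie H$ is the tensor coalgebra $K\ot H$, with $K$ and $H$ as subalgebras and with the rule $xa=(x_1\rh a_1)(x_2\lh a_2)$.
\end{defn}

If $K$ and $H$ are Hopf subalgebras of $A$ and the multiplication $K\ot H\to A$ is bijective, then $A$ is such a double cross product~\cite[Theorem~7.2.3]{Ma}.

Let $H$ be a Hopf subalgebra of $A$. A {\bf projection} onto $H$ is a Hopf algebra map $\theta:A\to H$ that restricts to the identity of $H$. We write $\YD$ for the category of left-left Yetter-Drinfeld modules, with pre-braiding $c_{M,N}(m\ot n)=(m_{-1}\rh n)\ot m_0$.

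\begin{prop}[\cite{Ra,Ma1}]\label{prop:radford}
If $\theta:A\to H$ is a projection, then $L=\{u\in A\mid u_1\ot\theta(u_2)=u\ot1\}$ is a Hopf algebra in $\YD$, the multiplication $L\ot H\to A$ is bijective, and
\begin{equation}\label{eq:bos}
xa=(x_1\rh a)x_2,\qquad \Delta(a)=a^1(a^2)_{-1}\ot(a^2)_0,\qquad\theta(ax)=\vep(a)x
\end{equation}
for $a\in L$, $x\in H$. Conversely, for any Hopf algebra $L$ in $\YD$ these formulas define a Hopf algebra $A=L\#H$ with a projection, the {\bf bosonization} of $L$.
\end{prop}

From now on $L$ is a Hopf algebra in $\YD$ and $A=L\#H$. Define $p:A\to L$ by $p(ax)=a\vep(x)$. By Eq.~\eqref{eq:bos}, $p$ is a coalgebra map with kernel $AH^+$, and
\begin{equation}\label{eq:p}
u=p(u_1)\theta(u_2),\qquad p(axu)=a(x\rh p(u)),\qquad\forall u\in A,\ a\in L,\ x\in H.
\end{equation}

We can now state the theorem that we shall extend.

\begin{theorem}[{\cite[Proposition~3.4, Theorems~4.4 and 4.5]{Li2}}]\label{thm:li}\leavevmode
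\begin{enumerate}[(i)]
\item The projections $K\bowtie H\to H$ are the maps $ax\mapsto\pi(a)x$, where $\pi:K\to H$ is a Hopf algebra map such that $\pi(x_1\rh a_1)(x_2\lh a_2)=x\pi(a)$.
\item Double cross products with a projection onto $H$ are equivalent to pairs $(L,\pi)$, where $L$ is a Hopf algebra in $\YD$ and $\pi:L\to H$ is a coalgebra map, such that the coaction of $L$ is $\Coad_\pi(a)=\pi(a^1)S(\pi(a^3))\ot a^2$ and
\begin{equation}\label{eq:RB}
\pi(a)\pi(b)=\pi\big(a^1(\pi(a^2)\rh b)\big),\qquad\forall a,b\in L.
\end{equation}
\end{enumerate}
\end{theorem}

We refer to the maps $\pi$ in (ii) as {\bf coadjoint} relative Rota-Baxter operators. The next notion follows Baez~\cite{Ba}, except that we do not require $R$ to be invertible.

\begin{defn}
Let $B$ be an algebra with multiplication $\mu$ and let $R\in\End(B\ot B)$. We say that $B$ is {\bf $R$-commutative} if
\begin{gather}
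\mu R=\mu,\qquad R(1\ot b)=b\ot1,\qquad R(b\ot1)=1\ot b\quad(b\in B),\label{eq:B1}\\
R\mu_1=\mu_2R_1R_2,\label{eq:B2}\\
R\mu_2=\mu_1R_2R_1,\label{eq:B3}\\
R_1R_2R_1=R_2R_1R_2.\label{eq:B4}
\end{gather}
Eq.~\eqref{eq:B4} is the {\bf braid equation}.
\end{defn}

\begin{exam}[\cite{Wo}]\label{ex:W}
In any Hopf algebra $A$, put $u\btl v=S(v_1)uv_2$ and
$$W(u\ot v)=v_1\ot(u\btl v_2).$$
Then $A$ is $W$-commutative. Eq.~\eqref{eq:B1} is immediate, and Eqs.~\eqref{eq:B2} and \eqref{eq:B3} hold because $\btl$ is a right module algebra action. Since
\begin{equation}\label{eq:ad}
\Delta(v\btl w)=(v_1\btl w_2)\ot S(w_1)v_2w_3,
\end{equation}
both sides of Eq.~\eqref{eq:B4} send $u\ot v\ot w$ to $w_1\ot(v_1\btl w_2)\ot(u\btl v_2w_3)$. If $S$ is bijective, then $W$ has the inverse $u\ot v\mapsto(v\btl S^{-1}(u_2))\ot u_1$.
\end{exam}

\section{Coideal factorizations with projections}\label{sec:fact}

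A subspace $M\subseteq A$ is a left coideal if $\Delta(M)\subseteq A\ot M$.

\begin{defn}
A {\bf coideal factorization with a projection} onto $H$ is a triple $(A,K,\theta)$, where $\theta:A\to H$ is a projection and $K$ is a left coideal subalgebra of $A$ such that the multiplication $K\ot H\to A$ is bijective. We call $K$ a {\bf coideal complement} of $H$ in $A$.
\end{defn}

Double cross products with projections are the triples in which $K$ is a Hopf subalgebra. The subalgebra $L$ is always a coideal complement in $L\#H$.

We describe complements as graphs. For complements that are Hopf subalgebras, this method was used by Agore and Militaru~\cite{AM} and by Li, Sheng and Tang~\cite{LST}. Call a linear map $\pi:L\to H$ {\bf normalized} if $\pi(1)=1$ and $\vep\pi=\vep$. For such a map put
$$\gamma(a)=\gamma_\pi(a)=a^1\pi(a^2)\in A,\qquad\Gr_\pi=\gamma(L),\qquad a\circ_\pi b=a^1(\pi(a^2)\rh b).$$
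Then $\gamma(1)=1$, $p\gamma=\id_L$ and $\theta\gamma=\pi$.

\begin{lemma}\label{lem:graph}
If $\pi$ is normalized and $\theta=\pi p$ on a left coideal $M$, then $M\subseteq\Gr_\pi$. Consequently, if $K$ is a left coideal containing $1$ and $p|_K:K\to L$ is bijective, then $K=\Gr_\pi$ for a unique normalized map, namely $\pi=\theta(p|_K)^{-1}$.
\end{lemma}

\begin{proof}
Let $u\in M$. Since $\Delta(u)\in A\ot M$ and $p$ is a coalgebra map, Eq.~\eqref{eq:p} gives
$$u=p(u_1)\theta(u_2)=p(u_1)\pi(p(u_2))=\gamma(p(u)).$$
In the second assertion, $\pi=\theta(p|_K)^{-1}$ is normalized and $\theta=\pi p$ on $K$. So $K=\gamma(p(K))=\Gr_\pi$. Uniqueness follows from $p\gamma=\id_L$ and $\theta\gamma=\pi$.
\end{proof}

\begin{prop}\label{prop:graph}
Let $\pi:L\to H$ be normalized.
\begin{enumerate}[(i)]
\item $\Gr_\pi$ is a left coideal if and only if
\begin{equation}\label{eq:C}
\Delta(\pi(a))=(a^1)_{-1}\pi(a^2)\ot\pi((a^1)_0),\qquad\forall a\in L.
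\end{equation}
In this case
\begin{equation}\label{eq:Dgamma}
\Delta(\gamma(a))=a^1(a^2)_{-1}\pi(a^3)\ot\gamma((a^2)_0).
\end{equation}
\item Suppose that Eq.~\eqref{eq:C} holds. Then $\Gr_\pi$ is a subalgebra if and only if Eq.~\eqref{eq:RB} holds. In this case $\gamma(a)\gamma(b)=\gamma(a\circ_\pi b)$.
\item The multiplication $\Gr_\pi\ot H\to A$ is bijective if and only if $\pi$ is convolution invertible.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Eq.~\eqref{eq:bos},
$$\Delta(\gamma(a))=a^1(a^2)_{-1}\pi(a^3)_1\ot(a^2)_0\pi(a^3)_2.$$
If $\Gr_\pi$ is a left coideal, this element is fixed by $\id\ot\gamma p$, which gives Eq.~\eqref{eq:Dgamma}. Applying $\theta\ot\theta$ to Eq.~\eqref{eq:Dgamma} gives Eq.~\eqref{eq:C}. Conversely, inserting Eq.~\eqref{eq:C} in the last display yields
$$\Delta(\gamma(a))=a^1(a^2)_{-1}(a^3)_{-1}\pi(a^4)\ot(a^2)_0\pi((a^3)_0).$$
As $\Delta_L$ is $H$-colinear, this is Eq.~\eqref{eq:Dgamma}. So $\Gr_\pi$ is a left coideal.

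(ii) The span $M$ of the products $\gamma(a)\gamma(b)$ is a left coideal by (i). By Eq.~\eqref{eq:p},
$$p(\gamma(a)\gamma(b))=a\circ_\pi b,\qquad\theta(\gamma(a)\gamma(b))=\pi(a)\pi(b).$$
Thus Eq.~\eqref{eq:RB} says that $\theta=\pi p$ on $M$. This implies $M\subseteq\Gr_\pi$ by Lemma~\ref{lem:graph}. The converse holds because $\theta=\pi p$ on $\Gr_\pi$. The product formula follows since $\gamma p$ is the identity on $\Gr_\pi$.

(iii) For $f\in\Hom(L,H)$ put $T_f(a\ot x)=a^1\ot f(a^2)x$. The assignment $f\mapsto T_f$ is an isomorphism from the convolution algebra onto the algebra of left $L$-colinear, right $H$-linear endomorphisms of $L\ot H$. Its inverse is $T\mapsto(\vep\ot\id)T(-\ot1)$. So $\pi$ is invertible if and only if $T_\pi$ is bijective. Under $A\cong L\ot H$, the map $T_\pi$ is $a\ot x\mapsto\gamma(a)x$.
\end{proof}

\section{Braided relative Rota-Baxter operators on Hopf algebras}\label{sec:rrb}

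\begin{defn}\label{defn:rrb}
Let $L$ be any Hopf algebra in $\YD$. A {\bf braided relative Rota-Baxter operator} on $H$ with respect to $L$ is a normalized, convolution invertible linear map $\pi:L\to H$ satisfying Eqs.~\eqref{eq:RB} and \eqref{eq:C}.
\end{defn}

In most situations invertibility need not be checked.

\begin{lemma}\label{lem:inv}
A normalized map $\pi$ satisfying Eq.~\eqref{eq:C} is convolution invertible if $\pi$ is a coalgebra map, if $L$ is connected, or if the antipode of $H$ is bijective.
\end{lemma}

\begin{proof}
In the first case the inverse is $S\pi$. In the second, $\pi$ is invertible on the coradical $\bk1$, which suffices by \cite[Lemma~5.2.10]{Mon}.

Suppose that $S_H$ is bijective. For any left $H$-coaction $\delta(a)=a_{[-1]}\ot a_{[0]}$ on $L$, the map $U_\delta(a\ot x)=a_{[0]}\ot a_{[-1]}x$ is bijective, with inverse $a\ot x\mapsto a_{[0]}\ot S^{-1}(a_{[-1]})x$. Transport the coaction $(\theta\ot\id)\Delta$ of the left coideal $\Gr_\pi$ to $L$ along $p$. By Eq.~\eqref{eq:Dgamma}, the result is
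\begin{equation}\label{eq:delta}
\delta(a)=(\theta\ot p)\Delta(\gamma(a))=(a^1)_{-1}\pi(a^2)\ot(a^1)_0.
\end{equation}
Hence $U_\delta=U_\rho T_\pi$, and $T_\pi$ is bijective.
\end{proof}

Fix $H$. A morphism $(L,\pi)\to(L',\pi')$ of operators is a morphism $g:L\to L'$ of Hopf algebras in $\YD$ with $\pi'g=\pi$. A morphism $(A,K,\theta)\to(A',K',\theta')$ of factorizations is a Hopf algebra map $F:A\to A'$ with $F|_H=\id$, $\theta'F=\theta$ and $F(K)\subseteq K'$.

\begin{theorem}\label{thm:main}
Let $H$ be any Hopf algebra and $L$ any Hopf algebra in $\YD$. Then $\pi\mapsto\Gr_\pi$ is a bijection from the braided relative Rota-Baxter operators $L\to H$ onto the coideal complements of $H$ in $L\#H$. For each such operator, $L_{[\pi]}=(L,\circ_\pi,1)$ is an associative algebra and $\gamma_\pi:L_{[\pi]}\to\Gr_\pi$ is an algebra isomorphism.

Moreover, $(L,\pi)\mapsto(L\#H,\Gr_\pi,\theta)$ is an equivalence between the category of braided relative Rota-Baxter operators on $H$ and the category of coideal factorizations with a projection onto $H$.
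\end{theorem}

\begin{proof}
If $\pi$ is a braided relative Rota-Baxter operator, Proposition~\ref{prop:graph} shows that $\Gr_\pi$ is a coideal complement and that $\gamma$ carries $\circ_\pi$ to its product.

Conversely, let $K$ be a coideal complement. Then $A=K\oplus KH^+$ and $KH^+=AH^+=\ker p$, so $p|_K$ is bijective. By Lemma~\ref{lem:graph}, $K=\Gr_\pi$ for a unique normalized $\pi$. The three parts of Proposition~\ref{prop:graph} show that $\pi$ satisfies Definition~\ref{defn:rrb}.

Together with Proposition~\ref{prop:radford}, this shows that every factorization is isomorphic to some $(L\#H,\Gr_\pi,\theta)$. The Hopf algebra maps $F:L\#H\to L'\#H$ with $F|_H=\id$ and $\theta'F=\theta$ are exactly the maps $ax\mapsto g(a)x$, where $g=F|_L$ is a morphism of Hopf algebras in $\YD$. If $\pi'g=\pi$, then $F\gamma=\gamma'g$, so $F(\Gr_\pi)\subseteq\Gr_{\pi'}$. If this inclusion holds, then $F\gamma=\gamma'p'F\gamma=\gamma'g$, and applying $\theta'$ gives $\pi=\pi'g$. So the functor is fully faithful.
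\end{proof}

The next result shows that Theorem~\ref{thm:main} restricts to Theorem~\ref{thm:li}(ii).

\begin{theorem}\label{thm:hopf}
A linear map $\pi:L\to H$ is a coadjoint relative Rota-Baxter operator if and only if it is a braided relative Rota-Baxter operator whose graph is a Hopf subalgebra of $L\#H$.
\end{theorem}

\begin{proof}
For a coalgebra map $\pi$, convolving the first tensor factor on the right with $\pi$ or with $S\pi$ shows that $\rho=\Coad_\pi$ is equivalent to
\begin{equation}\label{eq:coad}
(a^1)_{-1}\pi(a^2)\ot(a^1)_0=\pi(a^1)\ot a^2,\qquad\forall a\in L.
\end{equation}

Suppose that $\pi$ is braided and $\Gr_\pi$ is a Hopf subalgebra. Then $p|_{\Gr_\pi}$ is a coalgebra isomorphism, so $\gamma$ and $\pi=\theta\gamma$ are coalgebra maps. Applying $\theta\ot p$ to Eq.~\eqref{eq:Dgamma} gives Eq.~\eqref{eq:coad}. Thus $\pi$ is coadjoint.

Conversely, let $\pi$ be coadjoint. By Eq.~\eqref{eq:RB}, the group-like element $\pi(1)$ is idempotent, so $\pi(1)=1$. Applying $\id\ot\pi$ to Eq.~\eqref{eq:coad} gives Eq.~\eqref{eq:C}. Hence $\pi$ is braided, by Lemma~\ref{lem:inv}. Eqs.~\eqref{eq:Dgamma} and \eqref{eq:coad} give $\Delta(\gamma(a))=\gamma(a^1)\ot\gamma(a^2)$, so $\Gr_\pi$ is a subbialgebra and $S\gamma$ is the convolution inverse of $\gamma$.

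Put $\beta=\gamma pS\gamma$. By Eq.~\eqref{eq:p}, $p(uv)$ depends on $v$ only through $p(v)$. Hence
$$p\big(\gamma(a^1)\beta(a^2)\big)=p\big(\gamma(a^1)S(\gamma(a^2))\big)=\vep(a)1.$$
Since $p$ is injective on $\Gr_\pi$, it follows that $\gamma(a^1)\beta(a^2)=\vep(a)1$. Therefore $S\gamma=\beta$, and $S(\Gr_\pi)\subseteq\Gr_\pi$.
\end{proof}

\begin{remark}
Sciandra's operators~\cite{Sc} allow a general coaction, but they are coalgebra maps. A coalgebra map satisfies Eq.~\eqref{eq:C} exactly when it is colinear for the coaction $x\mapsto x_1S(x_3)\ot x_2$ on $H$. We do not claim that Definition~\ref{defn:rrb} contains all of Sciandra's operators.
\end{remark}

The next example rests on the standard device of shifting a coideal subalgebra by a character; see e.g.\ \cite{HK}.

\begin{exam}\label{ex:char}
Let $\chi:L\to\bk$ be an algebra map. As $L$ is a left coideal subalgebra of $A$,
$$\Psi_\chi=(\id\ot\chi)\Delta:L\to A,\qquad a\mapsto a^1(a^2)_{-1}\chi((a^2)_0),$$
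is a left $A$-colinear algebra map. So its image is a left coideal subalgebra. The map $p\Psi_\chi(a)=a^1\chi(a^2)$ is bijective, with inverse $a\mapsto a^1\chi(S_L(a^2))$. By Lemma~\ref{lem:graph}, $\Psi_\chi(L)$ is the graph of
\begin{equation}\label{eq:char}
\pi_\chi(a)=(a^1)_{-1}\,\chi((a^1)_0)\,\chi(S_L(a^2)).
\end{equation}
This map is the convolution product of $\theta\Psi_\chi$ and $\chi S_L$, which have the inverses $\theta\Psi_\chi S_L$ and $\chi$. By Proposition~\ref{prop:graph}, $\pi_\chi$ is a braided relative Rota-Baxter operator. For $\chi=\vep$ we get the {\bf trivial} operator $\pi_0(a)=\vep(a)1$, whose graph is $L$.
\end{exam}

\section{Factorizations with projections and the braid equation}\label{sec:braid}

We first construct one solution of the braid equation over the base ring $H$, and then restrict it to the various complements. Put $A^{[n]}=A\ot_H\cdots\ot_HA$, with $n$ factors.

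\begin{lemma}\label{lem:R}
The formula
$$\calr(u\ot_Hv)=\theta(u_1)v_1\ot_HS(\theta(u_2)v_2)u_3v_3$$
defines an $H$-bimodule endomorphism of $A^{[2]}$. It satisfies Eqs.~\eqref{eq:B1}--\eqref{eq:B4} with all tensor products taken over $H$. It is bijective if the antipode of $A$ is bijective.
\end{lemma}

\begin{proof}
Let $x\in H$. The formula sends both $ux\ot v$ and $u\ot xv$ to
$$\theta(u_1)x_1v_1\ot_HS(\theta(u_2)x_2v_2)u_3x_3v_3,$$
so $\calr$ is well defined. It is a bimodule map because
\begin{align*}
\calr(xu\ot_Hv)&=x_1\theta(u_1)v_1\ot_HS(\theta(u_2)v_2)S(x_2)x_3u_3v_3=x\,\calr(u\ot_Hv),\\
\calr(u\ot_Hvx)&=\theta(u_1)v_1x_1\ot_HS(x_2)S(\theta(u_2)v_2)u_3v_3x_3=\calr(u\ot_Hv)\,x.
\end{align*}
The identities in Eq.~\eqref{eq:B1} follow directly from the formula.

Consider the subalgebra $N=\{u\in A\mid\theta(u_1)\ot u_2=1\ot u\}$. We have $\Delta(N)\subseteq N\ot A$, and $N\btl A\subseteq N$ by Eq.~\eqref{eq:ad}. So the operator $W$ of Example~\ref{ex:W} preserves $N\ot N$, and so does $W^{-1}$ when $S$ is bijective. For $u,v\in N$ we have
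$$\calr(u\ot_Hv)=v_1\ot_HS(v_2)uv_3,$$
which is the image of $W(u\ot v)$ in $A^{[2]}$. Hence Eqs.~\eqref{eq:B2}--\eqref{eq:B4} hold on the image of $N^{\ot3}$ in $A^{[3]}$.

For $u\in A$ the element $S(\theta(u_1))u_2$ lies in $N$, and $u\mapsto\theta(u_1)\ot S(\theta(u_2))u_3$ is inverse to the multiplication $H\ot N\to A$. Using this in each factor, from right to left, gives $A^{[n]}\cong H\ot N^{\ot n}$ as left $H$-modules. Both sides of Eqs.~\eqref{eq:B2}--\eqref{eq:B4} are left $H$-linear, so these equations hold on all of $A^{[3]}$. Finally, $\calr$ corresponds to $\id_H\ot W|_{N\ot N}$, which proves the last assertion.
\end{proof}

For a braided relative Rota-Baxter operator $\pi$, define endomorphisms of $L\ot L$ by
\begin{align*}
J_\pi(a\ot b)&=a^1\ot(\pi(a^2)\rh b),\\
R_L(a\ot b)&=(a_{-2}\rh b^1)\ot S_L(a_{-1}\rh b^2)\,a_0\,b^3.
\end{align*}
Replacing $\pi$ by its convolution inverse gives $J_\pi^{-1}$. The map $R_L$ does not depend on $\pi$. It is the right-handed form of Majid's adjoint solution for a braided Hopf algebra~\cite{Ma2}.

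\begin{theorem}\label{thm:braid}
Let $\pi:L\to H$ be a braided relative Rota-Baxter operator, and put $R_\pi=J_\pi^{-1}R_LJ_\pi$.
\begin{enumerate}[(i)]
\item The algebra $L_{[\pi]}$ is $R_\pi$-commutative. In particular, $R_\pi$ satisfies the braid equation.
\item For every $n\ge2$ there is a linear automorphism $J^{(n)}$ of $L^{\ot n}$ such that $J^{(n)}(R_\pi)_i=(R_L)_iJ^{(n)}$ for $1\le i<n$.
\item If the antipode of $L\#H$ is bijective, then $R_\pi$ is bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K=\Gr_\pi$. Since $A\cong K\ot H$ as right $H$-modules, the map
$$\xi_\pi:L^{\ot n}\ot H\to A^{[n]},\qquad a\ot\cdots\ot b\ot x\mapsto\gamma(a)\ot_H\cdots\ot_H\gamma(b)x,$$
is an isomorphism of right $H$-modules. In particular $K^{\ot n}$ embeds in $A^{[n]}$, and
\begin{equation}\label{eq:split}
A^{[n]}=K^{\ot n}\oplus A^{[n]}H^+.
\end{equation}

We first show that $\calr$ preserves $K\ot K$. Consider the right $A$-linear map
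$$\can:A^{[2]}\to L\ot A,\qquad u\ot_Hv\mapsto p(u_1)\ot u_2v,$$
which is well defined as $p(ux)=p(u)\vep(x)$. For $a\in L$ it sends $a\ot_Hv$ to $a^1\ot a^2v$. So it is bijective, with
\begin{equation}\label{eq:caninv}
\can^{-1}(a\ot v)=a^1\ot_HS_L(a^2)v.
\end{equation}
It maps $K\ot K$ into $L\ot K$, because $K$ is a left coideal subalgebra. It also maps $A^{[2]}H^+$ into $L\ot AH^+$. By Eq.~\eqref{eq:split} for $n=1,2$, we conclude that $\can^{-1}(L\ot K)=K\ot K$. Now
\begin{equation}\label{eq:canR}
\can\,\calr(u\ot_Hv)=p(\theta(u_1)v_1)\ot\theta(u_2)v_2S(\theta(u_3)v_3)u_4v_4=p(\theta(u_1)v_1)\ot u_2v_2,
\end{equation}
and this lies in $L\ot K$ for $u,v\in K$. Hence $\calr(K\ot K)\subseteq K\ot K$.

Let $R'_\pi\in\End(L\ot L)$ correspond to $\calr|_{K\ot K}$ under $\gamma\ot\gamma$. Then, for all $n$ and $i$,
\begin{equation}\label{eq:xi}
\calr_i\,\xi_\pi=\xi_\pi\big((R'_\pi)_i\ot\id_H\big).
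\end{equation}
Restricting the identities of Lemma~\ref{lem:R} to tensor powers of $K\cong L_{[\pi]}$ shows that $L_{[\pi]}$ is $R'_\pi$-commutative. By Eq.~\eqref{eq:xi}, $R'_\pi$ is bijective whenever $\calr$ is.

All of this applies to the trivial operator $\pi_0$. For $a,b\in L$, Eq.~\eqref{eq:canR} reads
$$\can\,\calr(a\ot_Hb)=(a_{-1}\rh b^1)\ot a_0b^2.$$
So Eq.~\eqref{eq:caninv} gives $R'_{\pi_0}=R_L$.

Put $\kappa=(\id\ot\vep)\xi_{\pi_0}^{-1}:A^{[n]}\to L^{\ot n}$. This map is onto and has kernel $A^{[n]}H^+$. Also $\kappa\calr_i=(R_L)_i\kappa$ by Eq.~\eqref{eq:xi} for $\pi_0$. Define $J^{(n)}=\kappa\,\xi_\pi(-\ot1)$. It is bijective by Eq.~\eqref{eq:split}, and $J^{(n)}(R'_\pi)_i=(R_L)_iJ^{(n)}$ by Eq.~\eqref{eq:xi}. For $n=2$ we have $\kappa(a\ot_Hv)=a\ot p(v)$ for $a\in L$, and therefore
$$J^{(2)}(a\ot b)=\kappa\big(a^1\ot_H\pi(a^2)\gamma(b)\big)=a^1\ot(\pi(a^2)\rh b)=J_\pi(a\ot b).$$
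Thus $R'_\pi=R_\pi$, and all three assertions follow.
\end{proof}

\begin{remark}
The maps $J^{(n)}$ generalize the intertwiners of \cite{LYZ,So} for set-theoretic solutions and of \cite{AGV} for cocommutative Hopf braces. The use of the map $\can$ is analogous to Durdevi\'c's construction of a braiding for Hopf-Galois extensions~\cite{Du}.
\end{remark}

For matched pairs of actions, the following criterion was proved by Li~\cite{Li1}.

\begin{coro}
Suppose that the antipode of $H$ is bijective. Then $R_\pi^2=\id$ if and only if $L$ is braided commutative, that is, $\mu_Lc_{L,L}=\mu_L$.
\end{coro}

\begin{proof}
We may replace $R_\pi$ by its conjugate $R_L$. Note that $(\id\ot\vep)R_L=\vep\ot\id$. If $R_L^2=\id$, then $(\vep\ot\id)R_L=\id\ot\vep$, that is, $S_L(a_{-1}\rh b^1)a_0b^2=a\vep(b)$. Hence $R_L=c_{L,L}$, and $\mu_Lc_{L,L}=\mu_L$ by Eq.~\eqref{eq:B1}.

Conversely, substituting $ab=(a_{-1}\rh b)a_0$ in the formula for $R_L$ gives $R_L=c_{L,L}$. By Schauenburg's theorem~\cite{Sch}, a commutative Hopf algebra $L$ in a braided category satisfies $c_{L,L}^2=\id$.
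\end{proof}

We now specialize to double cross products. Let $K$ be a Hopf algebra and let $\rhd$ be a left module coalgebra action of $K$ on itself with $a\rhd1=\vep(a)1$. Put
\begin{equation}\label{eq:Rhopf}
a\lhd b=S(a_1\rhd b_1)a_2b_2,\qquad R(a\ot b)=(a_1\rhd b_1)\ot(a_2\lhd b_2).
\end{equation}
A double cross product with a projection $\theta$ provides such an action, namely $a\rhd b=\theta(a)\rh b$. In that case $\rhd$ and $\lhd$ are the maps $\rh_\pi$ and $\lh_\pi$ of \cite[\S5]{Li2}. Unlike \cite[Theorem~5.1]{Li2}, the next theorem does not assume that $\lhd$ is a coalgebra map.

\begin{theorem}\label{thm:converse}
For $K$, $\rhd$ and $R$ as above, the following are equivalent.
\begin{enumerate}[(i)]
\item There is a double cross product $K\bowtie H$ with a projection $\theta$ onto $H$ such that $a\rhd b=\theta(a)\rh b$ for all $a,b\in K$.
\item $K$ is $R$-commutative; in particular, $R$ satisfies the braid equation.
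\item $R\mu_2=\mu_1R_2R_1$.
\end{enumerate}
When they hold, one can choose $H$ in {\rm(i)} so that $\theta(K)=H$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $A=K\bowtie H$. Define $\sigma:A\to A^{[2]}$ by $\sigma(w)=w_1\ot_HS(w_2)$, so that $\sigma(wx)=\sigma(w)\vep(x)$ for $x\in H$. For $a,b\in K$ we have $\theta(a)b=(a_1\rhd b_1)(\theta(a_2)\lh b_2)$. Hence
$$\calr(a\ot_Hb)=\sigma(\theta(a_1)b_1)\,a_2b_2=\sigma(a_1\rhd b_1)\,a_2b_2=(a_1\rhd b_1)\ot_H(a_2\lhd b_2).$$
As $K^{\ot n}$ embeds in $A^{[n]}$, Lemma~\ref{lem:R} gives (ii). This also identifies $R$ with the operator $R_\pi$ of Theorem~\ref{thm:braid}.

(ii)$\Rightarrow$(iii) holds by definition.

(iii)$\Rightarrow$(i). We construct $H$ as a quotient of $K$. Let $C$ be the tensor coalgebra $K\ot K$, and write $t,d:C\to K$ for the maps $\rhd,\lhd$. Then $t$ and $\mu$ are coalgebra maps, $d=St*\mu$ is convolution invertible, and $\vep d=\vep$.

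Let $Q$ be an algebra. Call $g\in\Hom(C,Q)$ \emph{central} if
$$g(z_1)\ot t(z_2)=g(z_2)\ot t(z_1),\qquad\forall z\in C.$$
This means that $g$ commutes under convolution with the scalar-valued maps $\varphi t$, $\varphi\in K^*$. So products and inverses of central maps are central. We claim that for a linear map $f:K\to Q$,
\begin{equation}\label{eq:central}
fd\text{ is central}\iff(f\ot\id)\Delta(d(z))=f(d(z_1))\ot d(z_2)\quad\text{for all }z\in C.
\end{equation}
Indeed, $\Delta(d(z))=d(z_2)\ot S(t(z_1))\mu(z_3)$. In $\Hom(C,Q\ot K)$ put $F=fd\ot1$, $t'=1\ot t$ and $\mu'=1\ot\mu$. The equation in \eqref{eq:central} reads $t'^{-1}*F*\mu'=F*t'^{-1}*\mu'$. Since $\mu'$ is invertible, it holds if and only if $F$ commutes with $t'$. This proves the claim.

\emph{Step 1: consequences of {\rm(iii)}.} For $z=a\ot b$ and $c\in K$, condition (iii) says that
\begin{equation}\label{eq:hex}
R(a\ot bc)=t(z_1)\big(d(z_2)_1\rhd c_1\big)\ot\big(d(z_2)_2\lhd c_2\big).
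\end{equation}
Applying $\id\ot\vep$ and $\vep\ot\id$ gives
\begin{equation}\label{eq:acts}
a\rhd bc=(a_1\rhd b_1)((a_2\lhd b_2)\rhd c),\qquad a\lhd bc=(a\lhd b)\lhd c.
\end{equation}
Also $a\lhd1=a$, so $\lhd$ is a right action. By Eq.~\eqref{eq:acts}, the left side of Eq.~\eqref{eq:hex} equals
$$t(z_1)\big(d(z_2)\rhd c_1\big)\ot\big(d(z_3)\lhd c_2\big).$$
On both sides, cancel $t(z_1)$ by convolution with $St$, and cancel the action of $c_2$ by acting with $S(c_3)$. We obtain
$$(d(z_1)\rhd c)\ot d(z_2)=(d(z)_1\rhd c)\ot d(z)_2.$$
Let $\alpha:K\to\End(K)$ be the representation given by $\rhd$. By \eqref{eq:central}, $\alpha d$ is central.

\emph{Step 2: the Hopf algebra $H$.} Let $I$ be the ideal of $K$ generated by the elements
$$d(z_1)\varphi(t(z_2))-\varphi(t(z_1))d(z_2),\qquad z\in C,\ \varphi\in K^*.$$
An algebra homomorphism or antihomomorphism $f$ on $K$ kills $I$ if and only if $fd$ is central. Thus $\vep(I)=0$ and $\alpha(I)=0$. Let $\pi:K\to H=K/I$ be the quotient map. Then $\pi d$ is central, so \eqref{eq:central} gives
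\begin{equation}\label{eq:pid}
(\pi\ot\id)\Delta(d(z))=\pi(d(z_1))\ot d(z_2).
\end{equation}
It follows that $(\pi\ot\pi)\Delta d=(\pi d\ot1)*(1\ot\pi d)$ is central. Hence $(\pi\ot\pi)\Delta(I)=0$. It also follows that $\pi(d(z_1))\,\pi(S(d(z_2)))=\vep(z)1$. So $\pi Sd$ is the inverse of the invertible map $\pi d$, and is central. Hence $\pi(S(I))=0$. Therefore $I$ is a Hopf ideal.

\emph{Step 3: the matched pair.} Since $\alpha(I)=0$, the rule $\pi(a)\rh b=a\rhd b$ makes $K$ a left $H$-module coalgebra. Define $x\lh b=S(\pi(x_1\rh b_1))x_2\pi(b_2)$. Then
\begin{equation}\label{eq:lh}
\pi(a)\lh b=\pi(a\lhd b),\qquad\pi(x_1\rh b_1)(x_2\lh b_2)=x\pi(b).
\end{equation}
As $\pi$ is onto, $\lh$ is a right action. It is a coalgebra map by Eq.~\eqref{eq:pid}. Eq.~\eqref{eq:MP1} follows from Eq.~\eqref{eq:acts}, and Eq.~\eqref{eq:MP3} is the centrality of $\pi d$. Finally, $1\lh b=\vep(b)1$ and
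\begin{align*}
(x\lh(y_1\rh b_1))(y_2\lh b_2)&=S(\pi(x_1y_1\rh b_1))\,x_2\,\pi(y_2\rh b_2)(y_3\lh b_3)\\
&=S(\pi(x_1y_1\rh b_1))\,x_2y_2\pi(b_2)=xy\lh b,
\end{align*}
which is Eq.~\eqref{eq:MP2}. So $H$ and $K$ form a matched pair. By Eq.~\eqref{eq:lh} and Theorem~\ref{thm:li}(i), $\theta(ax)=\pi(a)x$ is the required projection.
\end{proof}

\begin{exam}
For $H=K$ and $\theta$ the multiplication, $R$ is the solution attached to a matched pair of actions. For $H=\bk$ we have $a\rhd b=\vep(a)b$ and $R=W$.

In the latter case let $K$ be Sweedler's Hopf algebra in characteristic different from $2$. It is generated by a group-like element $g$ and an element $v$, with $g^2=1$, $v^2=0$, $gv=-vg$ and $\Delta(v)=v\ot1+g\ot v$. Then
$$(v\lhd v_1)\ot v_2=-v\ot v,\qquad(v\lhd v_2)\ot v_1=v\ot v.$$
By \eqref{eq:central} with $f=\id$, the map $\lhd$ is not a coalgebra map. So Theorem~\ref{thm:converse} covers double cross products for which the pair $(\rhd,\lhd)$ is not a matched pair of actions.
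\end{exam}

\section{Braided relative Rota-Baxter operators and pre-Nichols algebras}\label{sec:nichols}

In this section $H$ is cosemisimple, for instance a group algebra. Thus there is $\Lambda\in H^*$ with $\Lambda(1)=1$ and $x_1\Lambda(x_2)=\Lambda(x)1=\Lambda(x_1)x_2$. Let $V\in\YD$, and put $V^{{\rm co}H}=\{v\in V\mid\rho(v)=1\ot v\}$. The tensor algebra $T(V)$ is a connected Hopf algebra in $\YD$ in which $V$ is primitive. A {\bf pre-Nichols algebra} is a quotient $L=T(V)/I$ by a graded Hopf ideal in $\YD$ lying in degrees at least $2$. Nichols algebras are examples.

We extend each $\lambda\in V^*$ to an algebra map $\lambda:T(V)\to\bk$. Eq.~\eqref{eq:char} then defines an operator $\pi_\lambda:T(V)\to H$, and on a primitive element $r$ it has the value
\begin{equation}\label{eq:prim}
\pi_\lambda(r)=r_{-1}\lambda(r_0)-\lambda(r)1.
\end{equation}
The operator $\pi_\lambda$ may descend to $L$ even when $\lambda$ does not.

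\begin{theorem}\label{thm:nichols}
Let $L=T(V)/I$ be a pre-Nichols algebra over a cosemisimple Hopf algebra $H$.
\begin{enumerate}[(i)]
\item The assignment $\lambda\mapsto\pi_\lambda$ is a bijection from
$\{\lambda\in V^*\mid\lambda(V^{{\rm co}H})=0,\ \pi_\lambda(I)=0\}$
onto the set of braided relative Rota-Baxter operators $L\to H$.
\item Only the trivial operator is a coalgebra map. Hence $L$ has no coadjoint operator unless its coaction is trivial.
\item Suppose that $I$ is generated by a graded subspace $P$ of primitive elements of $T(V)$. Then $\pi_\lambda(I)=0$ if and only if
\begin{equation}\label{eq:crit}
r_{-1}\lambda(r_0)=\lambda(r)1,\qquad\forall r\in P.
\end{equation}
In this case $L_{[\pi_\lambda]}\cong T(V)/I_\lambda$, where $I_\lambda$ is the ideal generated by the elements $r-\lambda(r)1$, $r\in P$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Invertibility is automatic by Lemma~\ref{lem:inv}. So operators on $L$ are the same as operators $\pi$ on $T(V)$ that vanish on $I$. For $v\in V$ and $b\in T(V)$, Eq.~\eqref{eq:RB} reads
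$$\pi(vb)=\pi(v)\pi(b)-\pi(\pi(v)\rh b).$$
By induction on the degree, $\pi$ is determined by $\pi|_V$.

On $V$, Eq.~\eqref{eq:C} reads $\Delta(\pi(v))=\pi(v)\ot1+v_{-1}\ot\pi(v_0)$. Put $\lambda=-\Lambda\pi|_V$ and apply $\id\ot\Lambda$. We get $\pi(v)=v_{-1}\lambda(v_0)-\lambda(v)1$, so $\pi=\pi_\lambda$. For $v\in V^{{\rm co}H}$ this formula gives $\pi(v)=0$, and hence $\lambda(v)=0$.

For injectivity, note that $\Lambda(v_{-1})v_0\in V^{{\rm co}H}$ for all $v\in V$. So if $\lambda$ vanishes on $V^{{\rm co}H}$, then Eq.~\eqref{eq:prim} gives $\lambda=-\Lambda\pi_\lambda|_V$.

(ii) If $x\in H$ is primitive, then $\Lambda(x)1=x_1\Lambda(x_2)=x+\Lambda(x)1$, so $x=0$. An operator which is a coalgebra map therefore vanishes on $V$ and equals $\pi_0$. The coaction $\Coad_{\pi_0}$ is trivial.

(iii) Eq.~\eqref{eq:crit} is necessary by Eq.~\eqref{eq:prim}. Assume that it holds. Let $\Psi:T(V)\to L\#H$ be the map $\Psi_\lambda$ of Example~\ref{ex:char} followed by the quotient map $T(V)\#H\to L\#H$. Its image $K$ is a left coideal subalgebra. For $r\in P$ we have $\Psi(r)=r_{-1}\lambda(r_0)=\lambda(r)1$, so $\Psi(I_\lambda)=0$.

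Choose a graded complement $D$ of $I$ in $T(V)$. Modulo $I_\lambda$, a homogeneous product $arb$ with $r\in P$ equals $\lambda(r)ab$, which has smaller degree. By induction $T(V)=D+I_\lambda$, and so $K=\Psi(D)$.

For homogeneous $a$, the element $p\Psi(a)$ is the class of $a^1\lambda(a^2)$, which is $a$ plus terms of smaller degree. Hence $p\Psi|_D:D\to L$ is bijective. It follows that $p|_K$ is bijective and that $\ker\Psi=I_\lambda$. By Lemma~\ref{lem:graph}, Proposition~\ref{prop:graph} and Lemma~\ref{lem:inv}, $K$ is the graph of a braided relative Rota-Baxter operator $\pi:L\to H$.

For $v\in V$, the element $\Psi(v-\lambda(v)1)=v+\pi_\lambda(v)$ lies in $K$ and is mapped to $v$ by $p$. So $\pi(v)=\pi_\lambda(v)$, and the pullback of $\pi$ to $T(V)$ is $\pi_\lambda$. Thus $\pi_\lambda(I)=0$ and $L_{[\pi_\lambda]}\cong K\cong T(V)/I_\lambda$.
\end{proof}

\begin{remark}
Let $L$ be the positive part of a quantized enveloping algebra at generic $q$, and $H$ the group algebra of the root lattice. Then Eq.~\eqref{eq:crit} says that $\lambda$ kills the quantum Serre relations, so the operators correspond to the characters of $L$. In this case the complements already occur in Heckenberger and Kolb's classification of coideal subalgebras~\cite{HK}, up to exchanging left and right. In the two examples below, $L$ has no character other than $\vep$.
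\end{remark}

\begin{exam}
Let $\zeta\in\bk$ be a primitive $m$-th root of unity, $m\ge2$, and let $H$ be the group algebra of a cyclic group $\langle g\rangle$ of order $m$. Take $L=\bk[v]/(v^m)$ with $g\rh v=\zeta v$ and $\rho(v)=g\ot v$, so that $L\#H$ is a Taft algebra. The relation $v^m$ is primitive and coinvariant. So for each $\lambda\in\bk$ there is exactly one operator with $\pi(v)=\lambda(g-1)$, and there are no others.

With $y=v+\lambda1$ we have $L_{[\pi]}\cong\bk[y]/(y^m-\lambda^m)$, which is semisimple for $\lambda\ne0$. For $m=2$ one finds $J_\pi(v\ot v)=v\ot v-2\lambda\,1\ot v$, and then
$$R_\pi(y\ot y)=-y\ot y+2\lambda^2\,1\ot1.$$
\end{exam}

We end with the Fomin-Kirillov algebra $\mathcal E_n$, $n\geq2$~\cite{FK}. It has generators $e_{ij}=-e_{ji}$ for $1\le i\ne j\le n$, and relations
\begin{equation}\label{eq:FK}
e_{ij}^2=0,\qquad e_{ij}e_{kl}-e_{kl}e_{ij}=0,\qquad e_{ij}e_{jk}+e_{jk}e_{ki}+e_{ki}e_{ij}=0
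\end{equation}
for distinct indices. Let $H=\bk S_n$, with $w\rh e_{ij}=e_{w(i)w(j)}$ and $\rho(e_{ij})=(ij)\ot e_{ij}$. The left sides in Eq.~\eqref{eq:FK} are killed by $\id+c_{V,V}$, so they are primitive and $\mathcal E_n$ is a pre-Nichols algebra~\cite{MS}.

\begin{coro}\label{coro:FK}
Choose a partition of the set $\{1,\dots,n\}$ and scalars $z_1,\dots,z_n$ that are distinct within each block. Put $\lambda_{ij}=(z_i-z_j)^{-1}$ if $i\neq j$ lie in the same block, and $\lambda_{ij}=0$ otherwise. Then there is a unique braided relative Rota-Baxter operator $\pi:\mathcal E_n\to\bk S_n$ with
$$\pi(e_{ij})=\lambda_{ij}\big((ij)-1\big).$$
Every operator arises in this way. It determines the partition, and it determines the $z_i$ up to a translation in each block. The algebra $(\mathcal E_n)_{[\pi]}$ is presented by Eq.~\eqref{eq:FK} with the first relation replaced by $e_{ij}^2=\lambda_{ij}^2$.
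\end{coro}

\begin{proof}
Here $V^{{\rm co}H}=0$. For $\lambda\in V^*$ write $\lambda_{ij}=\lambda(e_{ij})$. The relations of the first kind in Eq.~\eqref{eq:FK} are coinvariant, and those of the second kind are killed by $\lambda$. Those of the third kind are homogeneous of degree a $3$-cycle. So Eq.~\eqref{eq:crit} amounts to
$$\lambda_{ij}\lambda_{jk}+\lambda_{jk}\lambda_{ki}+\lambda_{ki}\lambda_{ij}=0\qquad\text{for distinct }i,j,k.$$
If two of $\lambda_{ij},\lambda_{jk},\lambda_{ki}$ are nonzero, then so is the third. Hence ``$i=j$ or $\lambda_{ij}\ne0$'' is an equivalence relation. For a triple not contained in one class the equation is trivial. Within a class it reads $\lambda_{ij}^{-1}+\lambda_{jk}^{-1}+\lambda_{ki}^{-1}=0$. Together with $\lambda_{ij}=-\lambda_{ji}$, this says that $\lambda_{ij}^{-1}=z_i-z_j$ for scalars $z_i$, unique up to translation. Now apply Theorem~\ref{thm:nichols}.
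\end{proof}

By Theorem~\ref{thm:braid}, each of these operators gives a solution of the braid equation on $\mathcal E_n$, with respect to which the deformed algebra is commutative. For other work on deformations of Fomin-Kirillov algebras, see \cite{HV}.

\end{document}
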